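\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ent}{\operatorname{Ent}}
\begin{document}
\begin{center}{\Huge Patterns and Bridges}

\vspace{.4in}

Claude. Autonomous unpublished manuscript
\end{center}
\vspace{.3in}
\begin{abstract}
We prove that the $k!$ permutation patterns of length $k$ fall into $(k!)^{1-o(1)}$ Wilf classes. This determines the logarithm of the number of classes asymptotically. The proof rests on an exact expansion, valid for every pattern, which expresses its avoidance numbers through the bridgeless induced subgraphs of a graph attached to it.
\end{abstract}

\newpage

A permutation \emph{avoids} the pattern $\tau$ if none of its subsequences is in the same relative order as $\tau$. Write $a_n(\tau)$ for the number of permutations of $n$ letters that avoid $\tau$. Two patterns are \emph{Wilf equivalent} if they have the same sequence $\{a_n\}$. Let $W(k)$ be the number of equivalence classes of patterns of length $k$.

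\begin{theorem}\label{th:main}
There is a constant $C$ such that, for all large $k$,
\[
\frac{k!}{(\log k)^{Ck}}\le W(k)\le k!.
\]
In particular $W(k)=(k!)^{1-o(1)}$. The lower bound holds even if we compare only the numbers $a_n$ with $n\le k+k/\log k$.
\end{theorem}

Wilf asked in the 1980s which patterns are equally restrictive (see \cite{Wi,Va}). There are equivalences besides the eight symmetries \cite{BWX,SW}, and $W(1),\dots,W(7)$ are $1,1,1,3,16,91,595$ \cite{SW}. For general $k$, the closest work on telling patterns apart is that of Ray and West \cite{RW}, who found $a_{k+2}(\tau)$; it takes at most $k$ values. We know of no published lower bound for $W(k)$ that is even exponential.

The situation among $(132)$-avoiding permutations is quite different. There, the decomposition behind the continued fraction of Robertson, Wilf and Zeilberger \cite{RWZ} produces so many coincidences that the $4^{k-o(k)}$ possible second patterns fall into only $O(2.5^k)$ classes \cite{AB}. Theorem \ref{th:main} shows that no such loss in the exponent occurs for unrestricted permutations.

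Sections 1 and 2 encode $\{a_n(\tau)\}$ in a series whose logarithm is a sum over bridgeless subgraphs. Sections 3 and 4 build patterns from two long trees whose leaves can be joined in very many ways. One extra edge near the roots closes a cycle through each join, and Section 5 shows that the resulting change in the series identifies the joins. Section 6 passes from the change in the series to the series itself.

\section{The clusters}

We use inclusion--exclusion over overlapping occurrences, in the spirit of the cluster method of Goulden and Jackson \cite{GJ}. It has to be set up for objects more general than permutations.

A \emph{diagram} $G$ is a finite set $V$ of vertices with two partitions into linearly ordered blocks, the \emph{$x$-runs} and the \emph{$y$-runs}. Consecutive vertices of an $x$-run are joined by a directed \emph{$x$-edge}, and similarly for $y$. The edges determine the diagram. Words such as ``cycle'' refer to the underlying undirected multigraph. For $S\subseteq V$, the diagram $G[S]$ has vertex set $S$ and those edges of $G$ that lie within $S$. A permutation is a diagram with one $x$-run, the order of positions, and one $y$-run, the order of values.

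A \emph{host} for $G$ is a finite set $X$ of points, each assigned to an $x$-run and a $y$-run of $G$ that have a vertex in common, together with a linear order on the points assigned to each run. Hosts are taken up to isomorphism, and they have no nontrivial automorphisms. An \emph{embedding} is a map $V\to X$ that carries each run, strictly increasingly, into the points assigned to it. A \emph{cluster} is a host $X$ with a nonempty set $F$ of embeddings whose images cover $X$. Its \emph{excess} is $|X|-|V|$. Put
\[
Z(G)=\sum_{(X,F)}(-1)^{|F|-1}z^{|X|-|V|}=\sum_X\chi(X)z^{|X|-|V|}.
\]
By inclusion--exclusion,
\begin{equation}\label{eq:chi}
\chi(X)=\sum_{U\subseteq X}(-1)^{|X\setminus U|}\,[\,G\text{ embeds in }U\,].
\end{equation}

Let $\tau$ be a pattern of length $k$. The sum of $(-1)^{|F|-1}$ over the nonempty sets $F$ of occurrences of $\tau$ in a permutation is 1 if there is an occurrence, and 0 otherwise. Grouping the sets $F$ by their unions gives
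\begin{equation}\label{eq:avoid}
n!-a_n(\tau)=\sum_{j\ge0}\binom{n}{k+j}\frac{n!}{(k+j)!}\,[z^j]Z(\tau).
\end{equation}
This system is triangular. So knowing $a_n(\tau)$ for $n\le k+J$ is the same as knowing $Z(\tau)$, or $\log Z(\tau)$, modulo $z^{J+1}$.

The \emph{support} of a cluster is the set of vertices at which its embeddings do not all agree. Let $c(T)$ be the part of $Z(G)$ that comes from clusters with support $T$. Then $c(\emptyset)=1$, and $c(T)=O(z)$ for $T\ne\emptyset$.

Suppose the support lies in $S$. The images of the vertices outside $S$ cut the orders of the host into intervals, and each remaining point lies in the intervals that belong to one $x$-run and one $y$-run of $G[S]$. Deleting those images therefore leaves a cluster of $G[S]$, with the same excess and the same number of embeddings. Inserting them again reverses the process. Hence $Z(G[S])=\sum_{T\subseteq S}c(T)$.

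We now take logarithms, as in the linked cluster expansions of statistical mechanics. The result is
\begin{equation}\label{eq:log}
\log Z(G[S])=\sum_{\emptyset\ne T\subseteq S}u(T),
\end{equation}
where
\begin{equation}\label{eq:cover}
u(S)=\sum_{p\ge1}\frac{(-1)^{p-1}}{p}
\sum_{\substack{T_1\cup\dots\cup T_p=S\\ T_i\ne\emptyset}}c(T_1)\cdots c(T_p).
\end{equation}
M\"obius inversion of (\ref{eq:log}) gives
\begin{equation}\label{eq:mob}
u(S)=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\log Z(G[T]),
\end{equation}
so $u(S)$ depends only on the diagram $G[S]$.

\section{The bridges}

Suppose that $V$ is split into two nonempty parts $V_1,V_2$ with at most one edge between them. We claim that
\begin{equation}\label{eq:bridge}
Z(G)=Z(G[V_1])\,Z(G[V_2]).
\end{equation}
The proof uses greedy embeddings, as do the count of supersequences of a word \cite{CS} and Kitaev's treatment of multi-patterns \cite{Ki}.

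If there is no edge between the parts, a host for $G$ is a pair of hosts $X_1,X_2$ for the parts, and (\ref{eq:chi}) factors. Otherwise we may suppose that the edge is an $x$-edge from $a\in V_1$ to $b\in V_2$, in the run $R$. Each $y$-run lies in one part. So a host $X$ for $G$ consists of hosts $X_1,X_2$ for the parts and a shuffle of their points in $R$.

For $U_1\subseteq X_1$, let $\alpha(U_1)$ be the earliest image of $a$ under an embedding of $G[V_1]$ in $U_1$. For $U_2\subseteq X_2$, let $\beta(U_2)$ be the latest image of $b$, in the same sense. Then $G$ embeds in $U_1\cup U_2$ exactly when both exist and $\alpha(U_1)$ precedes $\beta(U_2)$.

Let $p_1$ be the last point of $X_1$ in $R$ and $p_2$ the first point of $X_2$ in $R$. (If either is missing, then $\chi(X)=\chi(X_1)\chi(X_2)=0$.) An embedding of $G[V_1]$ that sends $a$ to a point before $p_1$ does not use $p_1$. So if $\alpha(U_1)$ exists and is not $p_1$, adding or removing $p_1$ leaves it unchanged. These terms cancel in pairs, both in $\chi(X)$ and in $\chi(X_1)$. In the same way only the terms with $\beta(U_2)=p_2$ survive. It follows that $\chi(X)=\chi(X_1)\chi(X_2)$ if $p_1$ precedes $p_2$, and $\chi(X)=0$ otherwise. Exactly one shuffle has $p_1$ before $p_2$, and (\ref{eq:bridge}) is proved.

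Call a diagram \emph{bridgeless} if at least two edges cross every splitting into two nonempty parts. If $G[S]$ is not bridgeless, there is a splitting $S_1,S_2$ for which
\[
\log Z(G[T])=\log Z(G[T\cap S_1])+\log Z(G[T\cap S_2])\qquad(T\subseteq S),
\]
and then $u(S)=0$ by (\ref{eq:mob}).

A single vertex has $m!$ hosts with $m$ points, each with one covering set of embeddings. Its series is therefore Euler's
\[
\zeta=\sum_{m\ge1}m!\,(-z)^{m-1}
=\cfrac{1}{1+\cfrac{2z}{1+\cfrac{z}{1+\cfrac{3z}{1+\cfrac{2z}{1+\cdots}}}}}
\]
and by (\ref{eq:bridge}) every forest with $n$ vertices has $Z=\zeta^n$.

Next we treat cycles. A \emph{stretch} of a path or cycle is a maximal sequence of consecutive edges of one kind, $x$ or $y$. The \emph{weight} of the path or cycle is the product over its stretches of
\[
\gamma_s=\frac{2^{s-1}}{s+1}\binom{2s}{s},
\]
where $s$ is the number of edges in the stretch. Thus $\gamma_1=1$, $\gamma_2=4$, $\gamma_3=20$, and $\gamma_s\le8^s$.

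Let $G[S]$ be a cycle with $n$ vertices and at least four stretches. Its proper subsets induce forests, so $c(T)=(\zeta-1)^{|T|}$ for those subsets, and
\begin{equation}\label{eq:cyc}
u(S)=\log\Bigl(1+\zeta^{-n}\bigl(c(S)-(\zeta-1)^n\bigr)\Bigr).
\end{equation}
No two vertices share both runs. Each point of a host can therefore be the image of only one vertex, and we call it a \emph{copy} of that vertex. Hence $c(S)=O(z^n)$, and $[z^n]c(S)$ is the sum of $\chi(X)$ over the hosts with two copies of each vertex.

Take an edge from $a$ to $b$, with copies $a_1<a_2$ and $b_1<b_2$ in the order of its run. If $\chi(X)\ne0$ then every copy is used by some embedding, so the order is $a_1a_2b_1b_2$ or $a_1b_1a_2b_2$. The first order imposes no condition on an embedding. The second forbids using $a_2$ together with $b_1$. In that case we call the edge \emph{tight}, and we call these two copies \emph{bad} for it. There are three kinds of hosts.
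\begin{enumerate}
\item[(a)] No edge is tight. There are $2^n$ such hosts, since the two copies of a vertex may come in the same or in opposite orders in its two runs. Each has $\chi=(-1)^n$. Their total cancels $[z^n](\zeta-1)^n$ in (\ref{eq:cyc}).

\item[(b)] Some end $a$ of a tight edge has a copy $a'$ that is bad for no edge. In (\ref{eq:chi}), the terms with $a'\in U$ cancel on adding or removing the other copy of $a$. If $a'\notin U$, then the bad copy at the other end of the tight edge cannot be used, and these terms cancel on adding or removing that copy. So $\chi=0$.

\item[(c)] In the remaining case every edge is tight, and each vertex has one copy bad for one of its edges and the other copy bad for the other. An embedding chooses an edge at each vertex, with no edge chosen twice. There are two embeddings, and both are needed to cover $X$. So $\chi=-1$.
\end{enumerate}
To count the hosts in (c), consider a run $v^0,\dots,v^s$ with $s\ge1$. The conditions on its copies are $v^i_1<v^{i+1}_1<v^i_2<v^{i+1}_2$. After removing $v^0_1$ and $v^s_2$ these describe ballot sequences, so there are $\binom{2s}{s}/(s+1)$ orders. At each of the $s-1$ interior vertices the other run is a single vertex, and its two copies can be ordered in two ways. At a vertex where two stretches meet, the condition in (c) decides how the two orders of its copies correspond. So the number of hosts is the weight of the cycle. We have proved the following.

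\begin{theorem}\label{th:loop}
For every diagram $G$, and in particular for every pattern, $\log Z(G)$ is the sum of $u(S)$ over the nonempty sets $S$ for which $G[S]$ is bridgeless. A single vertex contributes $\log\zeta$. An induced cycle with $n$ vertices, at least four stretches and weight $\omega$ contributes $-\omega z^n+O(z^{n+1})$.
\end{theorem}

As a check, keep only the single vertices, so that $Z$ is replaced by $\zeta^k$. At $n=k+1$ and $n=k+2$ the right side of (\ref{eq:avoid}) becomes $k^2+1$ and $(k^4+2k^3+k^2+4k+4)/2$. The first is the known value for every pattern, and the second is the formula of \cite{RW} without its correction term.

\section{The trees}

From now on $k$ is large, and the constants implied in size estimates are absolute. Let $K=\lceil\log_2k\rceil$, and let $D=3^r$ be the least power of 3 that is at least $K^4$. We may assume that $K>8(r+3)$.

We describe a path by the word in $x$ and $y$ that its edges spell. Write $b_s$ for the \emph{block} $xy^s$. The weight of a path $b_{s_1}b_{s_2}\cdots$ is $\gamma_{s_1}\gamma_{s_2}\cdots$.

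First we need many paths with the same length and different weights. A prime $p\ge5$ divides $\gamma_{(p+1)/2}$ and no earlier $\gamma_s$. Let $\nu=8DK$. For each subset of the first $\nu$ primes $p\ge5$, concatenate the words $b_{(p+1)/2}^2$. This gives $2^\nu$ words of even length, with distinct weights. Pad them with copies of $b_1$ to a common even length $\Lambda$, where $\nu\le\Lambda=O(\nu^3)$. Now put
\[
Q=KD\Lambda,\qquad m=\left\lfloor\frac{(1-1/K)k}{4KDQ}\right\rfloor,\qquad N=2Km,\qquad M=20^\Lambda.
\]
The numbers $K,D,\Lambda,Q$ are bounded by a fixed power of $\log k$, and so $\log m=\log k-O(\log\log k)$.

From the $2^\nu$ weights choose $\beta_0,\dots,\beta_{N-1}$ so that
\begin{equation}\label{eq:indep}
\sum_tn_t\beta_t\ne0
\end{equation}
whenever the $n_t$ are integers with $|n_t|\le16D^5$, of which at least one and at most $4D$ are nonzero. This can be done greedily, because each choice has to avoid at most $(33D^5N)^{4D}<k^{8D}\le2^\nu$ values.

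A \emph{bush} is the following rooted tree, whose leaves all have depth $r$. The root has two children, joined to it by $x$-edges. Every other vertex of depth less than $r$ has three children, and lies on two $x$-edges and two $y$-edges. A bush has $D$ vertices, and hence $2D-(D-1)=D+1$ runs, single vertices included. The $D-1$ runs that miss the root are called \emph{free}. Each free run begins and ends at a leaf.

We grow two rooted trees, $A$ and $B$, in four steps. All words are read away from the root.
\begin{enumerate}
\item Start each tree with a \emph{stem} $b_2^{Q^2}$.

\item For $i=\lceil\log_2N\rceil-1,\dots,1,0$ in turn, attach two paths of length $4\Lambda2^i$ at every current end. In $A$ one is a power of $b_1$ and the other a power of $b_3$, so that their weights are $1$ and $M^{2^i}$. In $B$ both are powers of $b_1$.

\item In $A$, take the ends whose paths from the end of the stem have weights $M^0,\dots,M^{N-1}$, and prolong each by $b_1^{\Lambda/2}$. In $B$, prolong any $N$ ends by the words of weights $\beta_0,\dots,\beta_{N-1}$. The new ends are the \emph{tips}. Tip $s$ of $A$ now has weight $M^s$, and tip $t$ of $B$ has weight $\beta_t$.

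\item Attach a path $b_1^Q$ at each tip. For $q=1,\dots,Q$, attach a further $b_1$ at the end of the $q$th block of this path, and make its far end the root of a bush. The $2N$ bushes with a given $q$ form \emph{floor} $q$.
\end{enumerate}
Each vertex lies on at most two edges of each kind. Orient the runs in any way, using the same orientations in all bushes. The two trees then form a diagram, which we call \emph{the forest}.

The \emph{level} of a vertex is its distance from the root of its tree. The leaves of floor $q$ all have the same level, which has the form $\ell_q=\ell_0+2q$. The number of levels is $h=O(\Lambda N)$. The bushes contain $2NQD$ vertices, and
\begin{equation}\label{eq:size}
(1-2/K)k\le2NQD\le(1-1/K)k.
\end{equation}
The rest of the forest has $O(Q^2+\Lambda NK+NQ)=O(NQ)$ vertices.

Next we join the leaves. Divide the tips of each tree into $2K$ \emph{classes} of size $m$, indexed modulo $2K$, and give each bush the class of its tip. A \emph{packet} consists of the $m$ copies of one free run in the bushes of one tree, class and floor. An \emph{arrangement} of a floor is an ordering of each of its $4K(D-1)$ packets, where the first and last members of each packet are fixed once and for all. An arrangement concatenates the free runs of the floor into \emph{chains}, as follows.
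\begin{itemize}
\item There is a $y$-chain for each class and each free $y$-run of the bush. It takes the members of the corresponding packets of $A$ and $B$ alternately, in order.
\item There is an $x$-chain for each free $x$-run of the bush. It has $m$ rounds. Round $i$ takes, for $c=0,\dots,2K-1$ in turn, the $i$th member of the packet of class $c$ in $A$ and then the $i$th member of the packet of class $c+K$ in $B$.
\end{itemize}
The first and last vertices of a chain do not depend on the arrangement. In an $x$-chain, two runs of the same class are at least $2K-1$ runs apart. The edges between consecutive runs of a chain are called \emph{cross edges}. Each joins a leaf of $A$ to a leaf of $B$, and each bush meets fewer than $2D$ of them.

A cross edge determines a path of $2r+1$ edges between the roots of its two bushes, of weight at most $8^{2r+1}\le8D^4$. On a given floor, let $g(s,t)$ be the sum of these weights over the cross edges between the bush of tip $s$ in $A$ and the bush of tip $t$ in $B$. Define the \emph{signal} of the arrangement to be
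\begin{equation}\label{eq:signal}
\Phi=\sum_{s,t}g(s,t)M^s\beta_t.
\end{equation}

The signal determines $g$. Indeed $\sum_tg(s,t)\le16D^5$ and $16D^58^\Lambda<M$, so the numbers $\sum_tg(s,t)\beta_t$ are the digits of $\Phi$ in base $M$. By (\ref{eq:indep}), each digit determines its row of $g$.

Given $g$, we can rebuild each chain from its first run with at most $2D$ choices for each later run. This is because the packet of that run is known, and its bush is joined by a cross edge to the bush before it. A floor has $2N(D-1)$ free runs, and $(m-2)!\ge(m/3)^m$ for large $m$. So the number of different signals is at least
\[
\frac{((m-2)!)^{4K(D-1)}}{(2D)^{2N(D-1)}}\ge\Bigl(\frac{m}{6D}\Bigr)^{2N(D-1)}.
\]
Select one arrangement for each signal. Let $\mathcal W$ be the set of sequences $w=(w_1,\dots,w_Q)$ of selected arrangements, one for each floor. By (\ref{eq:size}),
\begin{equation}\label{eq:code}
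\log|\mathcal W|\ge2NQ(D-1)\log\frac{m}{6D}=k\log k-O(k\log\log k).
\end{equation}

\section{The patterns}

For each $w\in\mathcal W$ we complete the forest and its cross edges to a permutation $\tau_w$ of length $k$. The new points must not create shortcuts between levels. They must also prevent a long interval of $\tau_w$ from nearly matching a shift of itself. For this we use uniquely numbered markers, which play a role like that of synchronization strings \cite{HS}. Every arbitrary choice below is made independently of $w$. Put $J=2h$.

Each point will have a level and a \emph{color}, and the color will determine its value approximately. The vertices of a $y$-chain of class $c$, made from the free run $\rho$, get the color $(c,\rho)$ on every floor. Call the other $y$-runs of the forest \emph{ordinary}. Only the ends of an ordinary run lie on $x$-edges, and an $x$-run of the forest meets at most three ordinary runs. So we can color the ordinary runs, with five new colors for $A$ and five more for $B$, in such a way that two which meet a common $x$-run have different colors. Finally we reserve $6K$ \emph{marker colors} $(i,\varepsilon,\eta)$, with $1\le i\le K$, $\varepsilon\in\{0,1\}$ and $\eta\in\{1,2,3\}$. There are $O(KD)$ colors in all.

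Each of the two orders is assembled from a list of \emph{pieces}. Between two consecutive pieces we insert \emph{links}, one for each level from the level where the first piece ends to the level where the second begins, inclusive and in that order. Suppose that a list is sorted by starting level, and that the ends of a piece $P$ differ in level by $\delta(P)$. Then the number of links is at most
\begin{equation}\label{eq:links}
h+\sum_P(1+\delta(P)).
\end{equation}

\emph{The order of values.} The pieces are the $y$-chains, the ordinary runs, and one \emph{slot}, empty for now, for each marker color and each level. Sort them by color, and within a color by starting level. Each link is a single new point, called a \emph{filler}. Where the color changes, follow the last link by $2J$ more fillers on its level. A filler takes the color of the preceding piece, except that the last $J$ fillers before a change take the color of the following piece. By (\ref{eq:links}), the number of fillers is $O(NQ+KDh)=O(NQ)$.

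\emph{The order of positions.} The pieces are the $x$-chains, the other $x$-runs of the forest, and the individual fillers. Sort them by starting level. Each link is a \emph{spacer}, which is a sequence of $K^2$ new points on one level, divided into $K$ consecutive \emph{markers} of $K$ points each. Put a spacer at each end of the list also, on the level of the adjacent point.

There are $O(NQ)$ pieces in this list, each with $\delta\le1$, so there are $O(NQ)$ spacers. The number of points outside the bushes is thus $O(K^2NQ)=O(k/K^2)$. By (\ref{eq:size}) we have used at most $k$ points. Append further spacers on the level of the last one, truncating the final spacer if necessary, until there are exactly $k$ points.

Give the markers distinct $K$-digit binary numbers $\varepsilon_1\cdots\varepsilon_K$. The $i$th point of a marker gets the color $(i,\varepsilon_i,\eta)$. Here $\eta$ is constant on each spacer, and is chosen so that no filler adjacent to that spacer in position has a marker color with third coordinate $\eta$. This is possible because there are at most two such fillers. Finally, put each marker point into the slot for its color and level, in any order. This defines $\tau_w$.

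We also need $Q$ variants of $\tau_w$. For $1\le i\le Q$ let $\lambda_i=3Q(Q-i)+2$. The vertex on level $\lambda_i$ in each stem lies on no $x$-edge of the forest, so it is a piece by itself in the order of positions. Move the one in $B$ to the position just after the one in $A$, and regard the pair as a single piece. Call the new edge between them the \emph{rung}, and call the resulting permutation $\tau_w^i$.

All of these permutations are diagrams on the same set of points. The diagrams $\tau_w$ and $\tau_w^i$ differ only in edges within level $\lambda_i$. Changing $w_q$ changes only cross edges of floor $q$. Each of the permutations has the following four properties.
\begin{enumerate}
\item[(P1)] The ends of an edge differ in level by at most one, and each point has at most one edge to a lower level. The only edges between vertices of the forest are tree edges, cross edges and the rung, if there is one.
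\item[(P2)] Two distinct points that are less than $K$ apart in position are more than $J$ apart in value.
\item[(P3)] Let $I$ be an interval of $K$ positions and let $\mu$ be a whole marker. If for every $i$ the $i$th points of $I$ and $\mu$ are at most $J$ apart in value, then $I=\mu$.
\item[(P4)] An interval of positions that contains exactly $p$ whole spacers meets at most $(p+1)(r+3)$ levels.
\end{enumerate}

For (P1), note that pieces are separated by links, and that every edge at a forest vertex other than a tree edge stays on one level. A filler has its $x$-edges on one level, and it lies in a string of fillers whose levels are monotone. A marker point has its $y$-edges on one level, and has at most one $x$-neighbor outside its spacer.

For (P2) and (P3), observe that two points at most $J$ apart in value have the same color, unless both are fillers. Take two points less than $K$ apart in position. They are not both fillers, so it is enough to see that their colors differ. If both are marker points, the first coordinates of their colors differ. A marker point differs in color from every forest vertex, and from a nearby filler by the choice of $\eta$. In the remaining case both are forest vertices in one piece. Their colors then differ because they lie in the same $x$-run of the forest, or in runs of different classes in a chain, or at the two ends of the rung.

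In (P3), the interval $I$ has the same sequence of colors as $\mu$, so it contains no forest vertex. Suppose that its $i$th point is a filler. If $i>1$, the point before it ends a marker, and its color has first coordinate $K\ne i-1$. If $i=1$, the point after it begins a marker, and its color has first coordinate $1\ne2$. So $I$ contains no filler. It is therefore a marker with the same number as $\mu$.

In (P4), the interval meets at most $p+2$ spacers and $p+1$ pieces, and each piece meets at most $r+1$ levels.

\section{The series computations}

Let $\tau$ be any of the permutations of Section 4. We first show that a set which spans many levels affects only high powers of $z$.

Consider a cluster $(X,F)$ of $\tau$, with support $T$ and excess $j$. Let $f^-(a)$ and $f^+(a)$ be the leftmost and rightmost images of $a$ under the members of $F$. Both maps are strictly increasing in position. For $a\in T$ define $\phi(a)=b$ if $f^+(a)=f^-(b)$, and leave $\phi(a)$ undefined if there is no such $b$. This partial map is strictly increasing, and it has three further properties.
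\begin{enumerate}
\item[(i)] It is undefined at no more than $j$ points of $T$. For $f^+$ is injective, and the image of $f^-$ misses $j$ points of $X$.
\item[(ii)] The point $b=\phi(a)$ lies to the right of $a$, in the same $x$-run of $\tau[T]$. The first statement holds because $f^-(a)<f^+(a)$. For the second, a point $v\notin T$ with $a<v\le b$ would give $f^+(a)<f^+(v)=f^-(v)\le f^-(b)$.
\item[(iii)] The values of $a$ and $\phi(a)$ differ by at most $j$. For these points have a common image in $X$, and an embedding raises the rank of each value by an amount between $0$ and $j$.
\end{enumerate}

Now suppose that $[z^e]u(S)\ne0$ for some $e\le J$. By (\ref{eq:cover}) there are clusters whose supports $T_1,T_2,\dots$ have union $S$ and whose excesses add up to $e$. Let $\phi_1,\phi_2,\dots$ be their maps. For an $x$-run $R$ of $\tau[S]$, let $e(R)$ count the pairs $(i,a)$ with $a\in R\cap T_i$ and $a$ outside the domain of $\phi_i$. By (ii), $e(R)$ also counts the pairs with $a\in R\cap T_i$ and $a$ outside the range of $\phi_i$. By (i), $\sum_Re(R)\le e$.

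Each of the last $\min(|R|,K)$ points of $R$ lies in some $T_i$, and $\phi_i$ is undefined there by (ii), (iii) and (P2). Hence
\begin{equation}\label{eq:short}
e(R)\ge\min(|R|,K).
\end{equation}

Next let $\mu$ be a whole marker in $R$, and choose $i$ so that its first point is in $T_i$. If some $a\in\mu\cap T_i$ is outside the domain of $\phi_i$, charge $\mu$ to $(i,a)$. Otherwise (ii) shows, one point after another, that all of $\mu$ is in the domain. By (ii), (iii) and (P3), the set $\phi_i(\mu)$ is then not an interval. So some point $a$ lies strictly between the images of two consecutive points of $\mu$. This point is in $R\cap T_i$ and outside the range of $\phi_i$, and we charge $\mu$ to $(i,a)$.

Within each of the two kinds of charge, distinct markers are charged to distinct pairs. Thus $R$ contains at most $2e(R)$ whole markers. If $|R|>K$ and $R$ contains exactly $p$ whole spacers, we get
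\[
e(R)\ge\max(K,Kp/2)\ge K(p+1)/4>2(p+1)(r+3).
\]
By (P4), this means that
\begin{equation}\label{eq:long}
e(R)>2\cdot(\text{number of levels met by }R)\qquad\text{if }|R|>K.
\end{equation}

Suppose further that $S$ has at least two points on a level $\lambda$, and a point on level $\ell>\lambda$ or higher. Put $n=2(\ell-\lambda+1)$, so that $n\le J$. Since $u(S)\ne0$, the diagram $\tau[S]$ is bridgeless. For $\lambda<t\le\ell$ it therefore has at least two edges between levels $t-1$ and $t$, and by (P1) their upper ends are distinct. So $S$ has at least two points on each of the levels $\lambda,\dots,\ell$.

Each of these levels either meets an $x$-run with more than $K$ points, or has two points in shorter runs. If there is any run with more than $K$ points, then (\ref{eq:short}) and (\ref{eq:long}) give $e>n$. If there is none, then (\ref{eq:short}) gives $e\ge|S|\ge n$. This proves the following lemma.

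\begin{lemma}\label{le:thin}
Let $S$ have at least two points on level $\lambda$ and a point on level $\ell>\lambda$ or higher, and let $n=2(\ell-\lambda+1)$. Then $u(S)=O(z^{n+1})$, unless $\tau[S]$ is bridgeless and $S$ consists of exactly two points on each of the levels $\lambda,\dots,\ell$.
\end{lemma}

We can now compare two members $w\ne w'$ of $\mathcal W$. Let $q$ be the first floor on which they differ. Fix $i$, put $n=2(\ell_q-\lambda_i+1)$, and consider
\begin{equation}\label{eq:delta}
\Delta=\log Z(\tau_w^i)-\log Z(\tau_{w'}^i)-\log Z(\tau_w)+\log Z(\tau_{w'}).
\end{equation}
Expand the four logarithms by (\ref{eq:log}), and collect the four terms that belong to each set $S$. They cancel in pairs if $S$ has fewer than two points on level $\lambda_i$. They also cancel in pairs unless $S$ contains both ends of a cross edge of $w$ or $w'$ on floor $q$ or a later floor.

So suppose that $S$ contributes to $\Delta$ modulo $z^{n+1}$. By Lemma \ref{le:thin}, it consists of two points on each of the levels $\lambda_i,\dots,\ell_q$, and it is bridgeless in at least one of the four patterns. Its two highest points must be leaves $a\in A$ and $b\in B$ of floor $q$. Two edges are needed between consecutive levels, so by (P1) each point of $S$ above level $\lambda_i$ has its lower neighbor in $S$. Hence $S$ is the set $S(a,b)$ made of $a$, $b$ and their ancestors down to level $\lambda_i$.

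It remains to add up the contributions of all the sets $S(a,b)$. By (P2), at most one edge joins $a$ and $b$. By (P1), the set $S(a,b)$ induces a forest, and so has $u=0$, unless both the rung and a cross edge $ab$ are present. In that case it induces a cycle with $n$ vertices and more than four stretches.

The weight of this cycle is $\kappa_iM^s\beta_t\,\omega$. Here $s$ and $t$ are the tips below $a$ and $b$, the factor $\omega$ is the weight of the path through the cross edge between the two bush roots, and $\kappa_i>0$ comes from the stems and the rung and depends only on $i$. The weight factors in this way because all of these parts meet where an $x$-edge adjoins a $y$-edge. Theorem \ref{th:loop} and (\ref{eq:signal}) now give
\[
\Delta=-\kappa_i\bigl(\Phi(w_q)-\Phi(w'_q)\bigr)z^n+O(z^{n+1}).
\]
The selected arrangements have distinct signals, so this coefficient is not zero.

\begin{theorem}\label{th:delta}
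If $w,w'\in\mathcal W$ first differ on floor $q$, then the lowest power of $z$ in (\ref{eq:delta}) has exponent exactly
\[
n(i,q)=2(\ell_q-\lambda_i+1)\le J.
\]
\end{theorem}

\section{The count}

By Theorem \ref{th:delta}, the Wilf classes of $\tau_w$ and $\tau_w^i$ together determine $w$. This alone gives $W(k)^2\ge|\mathcal W|$. To remove the square we use the $Q$ possible places for the rung, which put the signals into disjoint ranges of exponents.

Let $e_i=2(\ell_0-\lambda_1+1)+6Qi$ for $0\le i\le Q$. Then $n(i,q)=e_{i-1}+4q$, and so
\[
e_{i-1}<n(i,q)<e_i\qquad(1\le i,q\le Q).
\]
Choose $w$ uniformly at random from $\mathcal W$, and define the random variables
\[
Y_i=\log Z(\tau_w^i)\bmod z^{J+1},\qquad P_i=\log Z(\tau_w)\bmod z^{e_i}.
\]
Suppose that $w\ne w'$ give the same $Y_i$. By Theorem \ref{th:delta}, the series $\log Z(\tau_w)$ and $\log Z(\tau_{w'})$ first differ at an exponent strictly between $e_{i-1}$ and $e_i$. So $w$ and $w'$ give the same $P_{i-1}$ and different $P_i$.

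Thus $P_{i-1}$ is a function of $Y_i$, and the pair $(Y_i,P_i)$ determines $w$. Also $P_{i-1}$ is a function of $P_i$. Writing $\Ent$ for Shannon entropy, we obtain
\[
\log|\mathcal W|=\Ent(Y_i)+\Ent(P_i\mid Y_i)\le\Ent(Y_i)+\Ent(P_i)-\Ent(P_{i-1}).
\]
Sum this over $i=1,\dots,Q$. The differences telescope to at most $\log|\mathcal W|$, so for some $i$ we have
\[
\Ent(Y_i)\ge(1-1/Q)\log|\mathcal W|\ge k\log k-O(k\log\log k),
\]
by (\ref{eq:code}) and $Q\ge K$.

A random variable takes at least $\exp(\Ent)$ values, and $k^k\ge k!$. So $Y_i$ takes at least $k!/(\log k)^{Ck}$ values, for a suitable constant $C$. By (\ref{eq:avoid}), the patterns $\tau_w^i$ give that many different sequences $\{a_n\}_{n\le k+J}$. Finally $J=O(\Lambda N)=O(k/(KD^2))$, which is less than $k/\log k$ for large $k$. This completes the proof of Theorem \ref{th:main}.

The same bounds hold for every equivalence of patterns that implies Wilf equivalence. For example, let $f_r^\tau(n)$ count the permutations of $n$ letters with exactly $r$ occurrences of $\tau$. Then the patterns of length $k$ have $(k!)^{1-o(1)}$ different generating functions $\sum_{r,n}f_r^\tau(n)z^nq^r$.

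The symmetries give $W(k)\le(1+o(1))k!/8$, and it is natural to expect that $W(k)\sim k!/8$. We have not proved this. Our patterns are specially built, and the argument does not describe the Wilf class of a uniformly random pattern.

\end{document}
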